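\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The $\sigma_{2}$ obstruction on conic 4-spheres]{A short proof of the $\sigma_{2}$ obstruction on conic 4-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives an elementary proof of the theorem of Fang and Wei \cite{FW} on conic four-spheres of constant $\sigma_{2}$ curvature. We begin with notation. The Schouten tensor of a Riemannian four-manifold is
\[
A_{g}=\frac{1}{2}\Big(\Ric_{g}-\frac{R_{g}}{6}g\Big),
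\]
and $\sigma_{k}(g^{-1}A_{g})$ is the $k$-th elementary symmetric function of its eigenvalues. We write $g\in\mathcal{C}_{2}^{+}$ when $\sigma_{1}$ and $\sigma_{2}$ are positive at all smooth points of $g$.

The problem of making $\sigma_{k}$ constant by a conformal change goes back to Viaclovsky \cite{V}. For $\sigma_{2}$ on closed four-manifolds, see Chang-Gursky-Yang \cite{CGY} for existence and Gursky-Streets \cite{GS} for uniqueness.

Let $g_{0}$ be the round metric on $S^{4}$, with distance $d$. Let
\[
D=\sum_{i=1}^{q}\beta_{i}p_{i},\qquad q\ge1,\quad-1<\beta_{i}<0,
\]
where the points $p_{i}$ are distinct. The class $[g_{D}]$ consists of the metrics $e^{2w}g_{0}$ such that $w$ is smooth away from these points and $w-\beta_{i}\log d(\cdot,p_{i})$ is bounded near $p_{i}$. A \emph{football} is a rotationally symmetric metric in $\mathcal{C}_{2}^{+}$ with constant $\sigma_{2}$ curvature and two conic points of equal order. Footballs appear in the classification of radial solutions by Chang-Han-Yang \cite{CHY}. Li \cite{L} proved that solutions with two singular points are radial, and Han-Li-Teixeira \cite{HLT} proved that every solution is asymptotic to a radial one at an isolated singularity.

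On the 2-sphere, the existence of a conic metric of constant positive curvature is governed by the inequalities $|\beta_{j}|\le\sum_{i\ne j}|\beta_{i}|$; see Troyanov \cite{Tr} and Luo-Tian \cite{LT}. Fang and Wei found the following counterpart in dimension four.

\begin{defn}[\cite{FW}]\label{def}
Put $\widetilde{\beta}_{j}=(\sum_{i\ne j}\beta_{i}^{3})^{1/3}$ and consider the inequality
\begin{equation}
\frac{3}{8}\beta_{j}^{2}(\beta_{j}+2)^{2}\le\frac{3}{8}\widetilde{\beta}_{j}^{2}(\widetilde{\beta}_{j}+2)^{2}+\Big(\widetilde{\beta}_{j}+\frac{3}{2}\Big)\Big(\sum_{i\ne j}\beta_{i}^{2}-\widetilde{\beta}_{j}^{2}\Big).\label{FW}
\end{equation}
The pair $(S^{4},D)$ is \emph{subcritical} if \eqref{FW} is strict for every $j$, \emph{critical} if it is an equality for some $j$, and \emph{supercritical} if it fails for some $j$.
\end{defn}

\begin{thm}[Fang-Wei]\label{main}
Suppose that $g\in[g_{D}]\cap\mathcal{C}_{2}^{+}$ has constant $\sigma_{2}$ curvature. Then $(S^{4},D)$ is not supercritical. If it is critical, then $(S^{4},g)$ is a football.
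\end{thm}

The proof in \cite{FW} builds a monotone quantity from several integrals over the level sets of the conformal factor, in the spirit of two-dimensional arguments such as \cite{CL,FL}. These integrals must be shown to be absolutely continuous and then differentiated, and their limits are found from the theorem of Han-Li-Teixeira and the resulting asymptotics of two derivatives. The later papers \cite{FW2,FW3,FMW} develop the same monotonicity formula.

Our proof consists of integrating one divergence. Write $g=e^{-2u}g_{E}$, where $g_{E}$ is the Euclidean metric, let $T$ be the first Newton tensor of $A_{g}$, and set
\[
X_{\phi}=|\nabla u|^{2}\nabla u+\phi(u)\,T\nabla u.
\]
For $\phi\equiv2$, integrating $\Div X_{\phi}$ gives the Gauss-Bonnet-Chern formula. For a suitable increasing $\phi$ it gives Theorem \ref{main}, through a pointwise application of the inequality of arithmetic and geometric means. No level set integral is differentiated, and neither the curvature of the level sets nor the structure of the critical set enters. The boundary terms involve only $\nabla u$, so a Caccioppoli estimate of a few lines takes the place of \cite{HLT}. The only outside facts used are Sard's theorem, the co-area formula and the Euclidean isoperimetric inequality, without its equality case.

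We keep from \cite{FW} the pointwise facts of Lemma \ref{pointwise}, which we reprove, and the idea of combining them with the isoperimetric inequality for level sets. What is new is the field $X_{\phi}$, the choice of $\phi$, and the treatment of the singular points and of equality.

A small change of the field gives more. Let $f(\beta)=\frac{1}{2}(\beta^{3}+3\beta^{2})$ be the Gauss-Bonnet-Chern defect of a conic point, computed in \cite{FW}. The defects satisfy the same inequalities as in dimension two.

\begin{thm}\label{defects}
Under the hypotheses of Theorem \ref{main}, $f(\beta_{j})\le\sum_{i\ne j}f(\beta_{i})$ for every $j$. Equality holds only for footballs.
\end{thm}

This appears to be new, and it is not needed for Theorem \ref{main}. It shows that subcriticality does not imply existence: the orders $(-\frac{1}{2},-\frac{1}{2},-\frac{3}{4})$ are subcritical, but $f(-\frac{3}{4})=\frac{81}{128}>\frac{80}{128}=2f(-\frac{1}{2})$.

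Section 2 computes the integral of $\Div X_{\phi}$. Section 3 defines $\phi$ from the volumes of the sublevel sets of $u$. Section 4 contains the key inequality and the proofs of both theorems.

\section{Weighted Gauss-Bonnet-Chern formula}

From now on $g$ is as in Theorem \ref{main}, scaled so that its $\sigma_{2}$ curvature is $\frac{3}{2}$. After relabeling, it is enough to treat $j=q$. Project stereographically from $p_{q}$, and write $g=e^{-2u}g_{E}$ on $\Omega=\mathbb{R}^{4}\setminus P$, where $P=\{p_{1},\dots,p_{q-1}\}$. (The sign of $u$ is opposite to that in \cite{FW}.) Then
\[
u=a_{i}\log|x-p_{i}|+O(1)\ \text{ near }p_{i}\in P,\qquad u=\omega\log|x|+O(1)\ \text{ near }\infty,
\]
with $a_{i}=-\beta_{i}\in(0,1)$ and $\omega=2+\beta_{q}\in(1,2)$. In particular $u\to-\infty$ at $P$ and $u\to+\infty$ at infinity. Put
\[
b=\Big(\sum_{i<q}a_{i}^{3}\Big)^{1/3},\qquad y=\sum_{i<q}a_{i}^{2}(2-a_{i}),\qquad d\mu=\frac{dx}{2\pi^{2}},\qquad V=\int_{\Omega}e^{-4u}d\mu<\infty.
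\]

All derivatives, norms and traces below are Euclidean. The Schouten, Newton and Ricci tensors are the matrices
\[
A=\nabla^{2}u+\nabla u\otimes\nabla u-\tfrac{1}{2}|\nabla u|^{2}I,\qquad T=\sigma_{1}I-A,\qquad\Ric=\sigma_{1}I+2A,
\]
where $\sigma_{k}=\sigma_{k}(A)$. The hypotheses read
\[
\sigma_{1}=\Delta u-|\nabla u|^{2}>0,\qquad\sigma_{2}=\tfrac{3}{2}e^{-4u}.
\]

\begin{lem}\label{pointwise}
We have
\begin{equation}
\Div(|\nabla u|^{2}\nabla u)=\Ric(\nabla u,\nabla u),\qquad\Div(T\nabla u)=2\sigma_{2}-\tfrac{1}{2}\Ric(\nabla u,\nabla u).\label{div}
\end{equation}
Moreover $T$ and $\Ric$ are positive definite, and
\begin{equation}
T(\xi,\xi)\Ric(\xi,\xi)\ge3\sigma_{2}|\xi|^{4}\qquad\text{for all }\xi\in\mathbb{R}^{4}.\label{newton}
\end{equation}
\end{lem}

\begin{proof}
Both sides of the first identity equal $|\nabla u|^{2}\Delta u+2\nabla^{2}u(\nabla u,\nabla u)$. Next,
\begin{equation}
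T\nabla u=U-\tfrac{3}{2}|\nabla u|^{2}\nabla u,\qquad\text{where }U=(\Delta u)\nabla u-(\nabla^{2}u)\nabla u.\label{U}
\end{equation}
Expanding $2\sigma_{2}=\sigma_{1}^{2}-|A|^{2}$ gives
\[
2\sigma_{2}+\Ric(\nabla u,\nabla u)=(\Delta u)^{2}-|\nabla^{2}u|^{2}=\Div U,
\]
and the second identity follows.

Let $|\xi|=1$ and $m=A(\xi,\xi)$. The trace of $A$ on $\xi^{\perp}$ is $\sigma_{1}-m$, so $|A|^{2}\ge m^{2}+\frac{1}{3}(\sigma_{1}-m)^{2}$. Hence $3\sigma_{2}\le(\sigma_{1}-m)(\sigma_{1}+2m)$, which is \eqref{newton}. The two factors have a positive product and $2(\sigma_{1}-m)+(\sigma_{1}+2m)=3\sigma_{1}>0$, so both are positive.
\end{proof}

When working near one singular point, we write $h=a\log|x|$ for its model. Here $a=\omega$ at infinity, and $a=a_{i}$ at a point $p_{i}\in P$, which we then translate to the origin.

\begin{lem}\label{L4}
$|\nabla u-\nabla h|^{4}$ is integrable near each singular point.
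\end{lem}

\begin{proof}
Choose a constant $c$ so that the bounded function $v=u-h+c$ is nonnegative near the point. The field $Z=|\nabla u|^{2}\nabla u-|\nabla h|^{2}\nabla h$ has $\Div Z=\Ric(\nabla u,\nabla u)\ge0$. Also
\[
Z\cdot\nabla v\ge\tfrac{1}{2}(|\nabla u|^{2}+|\nabla h|^{2})|\nabla v|^{2}\ge\tfrac{1}{4}|\nabla v|^{4},\qquad|Z|\le C(|\nabla v|^{3}+|x|^{-3}).
\]
Let $0\le\eta\le1$ be smooth with compact support in a small punctured neighborhood of the point. Testing $\Div Z\ge0$ with $\eta^{4}v$ gives
\[
\int\eta^{4}|\nabla v|^{4}\le C\int\eta^{3}|\nabla\eta|\,(|\nabla v|^{3}+|x|^{-3}).
\]
By Young's inequality,
\[
\int\eta^{4}|\nabla v|^{4}\le C\int\big(|\nabla\eta|^{4}+|\nabla\eta|\,|x|^{-3}\big).
\]
Take $\eta=1$ on $\{2s\le|x|\le s'\}$ and $\eta=0$ outside $\{s\le|x|\le2s'\}$, with $|\nabla\eta|\le C/|x|$. The right side is then bounded independently of $s$ and $s'$. Let $s\to0$ at a finite point, and $s'\to\infty$ at infinity.
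\end{proof}

Let $\phi:\mathbb{R}\to(0,2]$ be a nondecreasing $C^{1}$ function, with limits $\phi_{\pm}$ at $\pm\infty$. By \eqref{div}, the field $X_{\phi}=|\nabla u|^{2}\nabla u+\phi(u)T\nabla u$ satisfies
\begin{equation}
\Div X_{\phi}=\Big(1-\frac{\phi}{2}\Big)\Ric(\nabla u,\nabla u)+\phi'\,T(\nabla u,\nabla u)+2\phi\,\sigma_{2}>0.\label{divX}
\end{equation}
In formulas on $\Omega$, the functions $\phi$ and $\phi'$ are evaluated at $u$.

\begin{thm}\label{weighted}
For every such $\phi$,
\begin{equation}
\int_{\Omega}\Div X_{\phi}\,d\mu=\omega^{3}+\tfrac{3}{2}\phi_{+}\,\omega^{2}(2-\omega)-b^{3}-\tfrac{3}{2}\phi_{-}\,y.\label{flux}
\end{equation}
\end{thm}

\begin{proof}
Fix a smooth radial nondecreasing function $\chi$ with $\chi=0$ for $|x|\le1$ and $\chi=1$ for $|x|\ge2$, and let $\chi_{s}(x)=\chi(x/s)$. Near a singular point consider
\[
J(s)=\int X_{\phi}\cdot\nabla\chi_{s}\,d\mu,
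\]
where $s\to0$ at a finite point and $s\to\infty$ at infinity.

The matrix $N=\nabla u\otimes\nabla u-|\nabla u|^{2}I$ satisfies $\Div N=U$ and $N\nabla u=0$. Hence $\phi(u)U=\Div(\phi(u)N)$. By \eqref{U} and integration by parts,
\[
J(s)=\int\Big[\big(1-\tfrac{3}{2}\phi\big)|\nabla u|^{2}\nabla u\cdot\nabla\chi_{s}-\phi\,\langle N,\nabla^{2}\chi_{s}\rangle\Big]d\mu.
\]
This expression is scale invariant and contains no second derivative of $u$. On the annulus $1\le|x|\le2$, the gradient of $x\mapsto u(sx)$ tends to $\nabla h$ in $L^{4}$ by Lemma \ref{L4}. Also $\phi(u(sx))$ tends uniformly to a constant $\lambda$, equal to $\phi_{-}$ at a finite point and to $\phi_{+}$ at infinity. So the limit of $J(s)$ is its value when $u$ is replaced by $h$ and $\phi$ by $\lambda$. In that case $|\nabla h|^{2}\nabla h=a^{3}x/|x|^{4}$ and $U=3a^{2}x/|x|^{4}$. Since $\int|x|^{-4}x\cdot\nabla\chi\,d\mu=1$, we get
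\[
\lim J(s)=a^{3}+\tfrac{3}{2}\lambda\,a^{2}(2-a).
\]

Now integrate $\Div X_{\phi}$ against $(1-\chi(\varepsilon x))\prod_{i<q}\chi_{\varepsilon}(x-p_{i})$. For small $\varepsilon$, the result is $J(1/\varepsilon)$ at infinity minus the sum of the $J(\varepsilon)$ at the points of $P$. Let $\varepsilon\to0$ and use monotone convergence.
\end{proof}

For $\phi\equiv2$ we have $\Div X_{\phi}=6e^{-4u}$, and \eqref{flux} is the four-dimensional Gauss-Bonnet-Chern formula of \cite{FW}:
\begin{equation}
6V=6\omega^{2}-2\omega^{3}-b^{3}-3y.\label{GBC}
\end{equation}

\section{Sublevel sets and the weight function}

Let $r(t)$ be the radius of a ball with the same Euclidean volume as the bounded set $\{u<t\}$, so that $\mu(\{u<t\})=r(t)^{4}/4$. Almost everywhere on a level set $\nabla u$ vanishes, and hence so does $\nabla^{2}u$. As $\Delta u>0$, level sets have measure zero, and $r$ is continuous.

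\begin{lem}\label{iso}
We have
\[
V=\int_{\mathbb{R}}e^{-4t}r(t)^{4}\,dt\le\int_{\Omega}e^{-4u}\,r(u)\,|\nabla u|\,d\mu.
\]
\end{lem}

\begin{proof}
The equality is Fubini's theorem applied to $e^{-4u}=\int_{u}^{\infty}4e^{-4t}dt$. For almost every $t$, the bounded open set $\{u<t\}\cup P$ has smooth boundary $\{u=t\}$. Its area is at least $2\pi^{2}r(t)^{3}$ by the isoperimetric inequality. Now apply the co-area formula.
\end{proof}

The polynomial
\[
G(s)=\tfrac{2}{3}s^{3}-\tfrac{1}{4}s^{4}
\]
has $G'(s)=s^{2}(2-s)>0$ on $(0,2)$. Given $\alpha\in(0,\omega)$, we define a number $\kappa>0$ and the weight $\phi:\mathbb{R}\to[\alpha,\omega]$ by
\begin{equation}
\kappa^{4}V=G(\omega)-G(\alpha),\qquad G(\phi(t))=G(\alpha)+\kappa^{4}\int_{-\infty}^{t}e^{-4\tau}r(\tau)^{4}\,d\tau.\label{weight}
\end{equation}
By Lemma \ref{iso}, $\phi$ is a well defined nondecreasing $C^{1}$ function, and
\begin{equation}
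\phi_{-}=\alpha,\qquad\phi_{+}=\omega,\qquad\phi^{2}(2-\phi)\phi'=\kappa^{4}e^{-4t}r^{4}.\label{ode}
\end{equation}

The next observation will settle the case of equality.

\begin{lem}\label{eikonal}
Suppose that $q\ge2$ and $|\nabla u|=k(u)$ on $\Omega$, where $k$ is a positive continuous function on $\mathbb{R}$. Then $q=2$ and $u$ is radial about $p_{1}$.
\end{lem}

\begin{proof}
Let $\rho=\Psi(u)$ with $\Psi'=1/k$. Then $\rho$ is $C^{1}$ with $|\nabla\rho|=1$, so it is $1$-Lipschitz. Thus $\Psi(-\infty)$ is finite, and we normalize it to be $0$. This gives $0<\rho\le\dist(\cdot,P)$. The integral curve of $-\nabla\rho$ from $x$ has unit speed and lowers $\rho$ at unit rate. The sets $\{\varepsilon\le\rho\le\rho(x)\}$ are compact in $\Omega$, so the curve reaches $P$ at time $\rho(x)$. Therefore $\rho=\dist(\cdot,P)$. If $P$ had two or more points, this function would not be differentiable at the midpoint of a closest pair. Hence $P=\{p_{1}\}$ and $\Psi(u)=|x-p_{1}|$.
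\end{proof}

\section{Proof of main theorems}

We start with the key inequality.

\begin{lem}\label{key}
For every $\alpha\in(0,\omega)$, with $\kappa$ as in \eqref{weight},
\begin{equation}
6\kappa V\le6G(\omega)-b^{3}-\tfrac{3}{2}\alpha y.\label{keyineq}
\end{equation}
If $q\ge2$ and equality holds, then $q=2$ and $u$ is radial.
\end{lem}

\begin{proof}
Write $2\phi\sigma_{2}=\phi\sigma_{2}+\phi\sigma_{2}$, so that \eqref{divX} is a sum of four nonnegative terms. The inequality of arithmetic and geometric means, \eqref{newton} and \eqref{ode} give
\begin{equation}
\Div X_{\phi}\ge4\Big(\tfrac{3}{2}\,\phi^{2}(2-\phi)\phi'\,\sigma_{2}^{3}\Big)^{1/4}|\nabla u|=6\kappa\,e^{-4u}\,r(u)\,|\nabla u|.\label{amgm}
\end{equation}
By Theorem \ref{weighted}, the integral of the left side is $6G(\omega)-b^{3}-\frac{3}{2}\alpha y$. By Lemma \ref{iso}, the integral of the right side is at least $6\kappa V$.

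If equality holds in \eqref{keyineq}, then by continuity it holds everywhere in \eqref{amgm}. The four terms are then equal, so $\Div X_{\phi}=4\phi\sigma_{2}=6\phi e^{-4u}$. Thus $\kappa\,r(u)|\nabla u|=\phi(u)$. When $q\ge2$ the function $r$ is positive, and Lemma \ref{eikonal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\widetilde{\beta}_{q}=-b$ and $\sum_{i<q}\beta_{i}^{2}=\frac{1}{2}(y+b^{3})$. Multiplied by $\frac{2}{3}$, inequality \eqref{FW} for $j=q$ becomes
\[
\tfrac{1}{4}\omega^{2}(2-\omega)^{2}\le\tfrac{1}{2}y+\tfrac{1}{6}b^{3}-\tfrac{1}{3}by-\tfrac{1}{12}b^{4}.
\]
By \eqref{GBC}, this is the same as
\begin{equation}
V\le G(\omega)-\tfrac{1}{3}by-\tfrac{1}{12}b^{4},\label{goal}
\end{equation}
and the cases of equality correspond.

If $q=1$, then $b=y=0$. Letting $\alpha\to0$ in \eqref{keyineq} gives $V^{3/4}G(\omega)^{1/4}\le G(\omega)$, which is \eqref{goal}. But \eqref{FW} is false for $q=1$, since its right side vanishes. So this case does not occur.

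Let $q\ge2$. Choose $\alpha\in(0,\omega)$ with
\begin{equation}
6G(\alpha)-b^{3}-\tfrac{3}{2}\alpha y=0.\label{alpha}
\end{equation}
This is possible because the left side is negative at $\alpha=0$, and positive at $\alpha=\omega$ by Theorem \ref{weighted} with $\phi\equiv\omega$. Now \eqref{keyineq} says $\kappa V\le G(\omega)-G(\alpha)=\kappa^{4}V$. Hence $\kappa\ge1$, that is,
\begin{equation}
V\le G(\omega)-G(\alpha).\label{vol}
\end{equation}
Eliminating $y$ by \eqref{alpha}, we find
\begin{equation}
G(\alpha)-\tfrac{1}{3}by-\tfrac{1}{12}b^{4}=\frac{8-3\alpha}{36\alpha}\,(3\alpha^{4}-4\alpha^{3}b+b^{4})\ge0,\label{alg}
\end{equation}
since $\alpha<2$ and $3\alpha^{4}+b^{4}\ge4\alpha^{3}b$. Together, \eqref{vol} and \eqref{alg} prove \eqref{goal}.

Equality in \eqref{goal} forces equality in \eqref{vol}. Then $\kappa=1$ and \eqref{keyineq} is an equality, so $q=2$ and $u$ is radial. For $q=2$, equality in \eqref{FW} reads $\beta_{1}(\beta_{1}+2)=\beta_{2}(\beta_{2}+2)$, whence $\beta_{1}=\beta_{2}$. Thus $g$ is a football.
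\end{proof}

\begin{proof}[Proof of Theorem \ref{defects}]
We know that $q\ge2$. The function $F(s)=f(-s)=\frac{1}{2}(3s^{2}-s^{3})$ increases on $[0,2]$, and $4\sum_{i<q}F(a_{i})=b^{3}+3y$. By \eqref{GBC}, there is $\alpha\in(0,\omega)$ with
\[
F(\alpha)=\sum_{i<q}F(a_{i}),\qquad V=\tfrac{2}{3}\big(F(\omega)-F(\alpha)\big).
\]
Take the weight \eqref{weight} for this $\alpha$. Put $\theta=\alpha^{3}/\phi^{3}\in(0,1]$ and
\[
Y=X_{\phi}+\theta\Big[\big(\tfrac{3}{4}\phi-1\big)|\nabla u|^{2}\nabla u+\tfrac{1}{2}\phi\,T\nabla u\Big].
\]
By \eqref{div},
\[
\Div Y=(1-\theta)\Div X_{\phi}+\theta\Big[3\phi\sigma_{2}+\frac{3(2-\phi)\phi'}{2\phi}|\nabla u|^{4}\Big].
\]
Splitting $3\phi\sigma_{2}$ into three equal terms shows that the last bracket also satisfies the lower bound \eqref{amgm}. Hence $\int\Div Y\,d\mu\ge6\kappa V$.

The proof of Theorem \ref{weighted} applies unchanged to any field $\psi(u)|\nabla u|^{2}\nabla u+\zeta(u)T\nabla u$ of nonnegative divergence, where $\psi$ and $\zeta$ are $C^{1}$ with finite limits at $\pm\infty$. It gives the integral $\psi_{+}\omega^{3}+\frac{3}{2}\zeta_{+}\omega^{2}(2-\omega)-\psi_{-}b^{3}-\frac{3}{2}\zeta_{-}y$. Therefore
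\[
\int_{\Omega}\Div Y\,d\mu=6G(\omega)+\tfrac{1}{2}\alpha^{3}-\tfrac{3}{4}\alpha(b^{3}+3y)=6G(\omega)-6G(\alpha)=6\kappa^{4}V.
\]
So $\kappa\ge1$, and \eqref{vol} holds for the present $\alpha$. Since $\frac{2}{3}F(s)-G(s)=\frac{1}{4}s^{2}(2-s)^{2}$, this means $\omega(2-\omega)\le\alpha(2-\alpha)$. Hence $\alpha\ge2-\omega=-\beta_{q}$, and $F(\alpha)\ge f(\beta_{q})$ as claimed.

If equality holds, then $\kappa=1$ and the four terms of the bracket agree everywhere. As before $r(u)|\nabla u|=\phi(u)$, so $q=2$ and $u$ is radial by Lemma \ref{eikonal}. Finally, $f(\beta_{1})=f(\beta_{2})$ gives $\beta_{1}=\beta_{2}$.
\end{proof}

\begin{rem}
Definition \ref{def} requires a singular point, but the argument also recovers the theorem of \cite{V} that a smooth solution is round. Take $P=\emptyset$ and $\omega=2$, so that $V=G(2)$ by \eqref{GBC}. Lemma \ref{key} still holds, because $\phi(t)<2$ for every $t$. As $\alpha\to0$, both sides of \eqref{keyineq} tend to $6V$. Thus Lemma \ref{iso} is an equality, and the equality case of the isoperimetric inequality shows that almost every nonempty sublevel set is a ball. Their radii tend to $0$ as $t\downarrow\min u$, so $u$ has a single minimum point, say $0$. By Fatou's lemma, \eqref{amgm} is an equality away from $0$ for the weight with $\alpha=0$. The proof of Lemma \ref{eikonal}, with $\{0\}$ in place of $P$ and $\min u$ in place of $-\infty$, shows that $u$ is radial. A smooth radial solution is round \cite{CHY}.
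\end{rem}

\end{document}
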